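\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Quadratic hulls in every degree]
{Quadratic hulls of osculating varieties of rational normal curves in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_{p,r}$ be the scheme cut out by the quadrics that contain the
$p$-osculating variety $T^pc_r$ of the rational normal curve of degree
$r\ge2p+3$, and put $N=\binom{r-2p-1}{2}$. Massri showed that $X_{p,r}$ is a
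complete intersection when $p\ge N$. We determine its dimension, its degree
and its components of maximal dimension for all $p$ and $r$. The hull equals
$T^pc_r$, as a set or as a scheme, exactly when $r\ge3p+2$. It is irreducible
exactly when $r\ge3p+2$ or $p>N$, and this answers a question of Massri. It is
normal if $p>N$, and reduced with two components if $p=N\ge3$. If $p<N$, the
osculating variety is its only component of maximal dimension and has
multiplicity one. The proof combines an incidence estimate at the highest
weight point with a second passage to a tangent cone, which reproduces the
same kind of equations with smaller parameters.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. The $p$-osculating variety $T=T^pc_r$ of the
rational normal curve $c_r\subset\PP S^r(\C^2)$ consists of the binary forms
of degree $r$ divisible by the $(r-p)$-th power of a linear form. We assume
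$r\ge2p+3$. Then $T$ has dimension $p+1$ and degree $(p+1)(r-p)$; see
\cite{Weyman1989}. Its \emph{quadratic hull} $X=X_{p,r}$ is the closed
subscheme of $\PP^r$ defined by $I(T)_2$. Equivalently, it is defined by the
transvectants $(f,f)_{2m}$ with $m>p$ \cite[Corollary~2.4]{MassriOrbits}. We
use the notation
\[
 d=r-2p-1\ge2,\qquad N=\binom d2,\qquad M=N+d=\dim I(T)_2 .
\]

The hull has been understood at two ends of the range. For $r>4p$, Weyman
proved that quadrics generate the ideal of $T$
\cite[Theorem~2.15]{WeymanGordan}, so $X=T$. For $p\ge N$, Massri proved that
$X$ is a complete intersection of $M$ quadrics, integral if $p>N$ and
reducible if $p=N\ge3$ \cite[Theorem~1.1]{MassriHull}. Neither result applies
when, roughly, $2p+\sqrt{2p}<r\le4p$. In the remark following
\cite[Proposition~4.1]{MassriOrbits}, Massri asks for all pairs $(p,r)$ with
irreducible hull. The following theorem covers every pair.

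\begin{theorem}\label{thm:main}
Let $p\ge0$ and $r\ge2p+3$. Then
\[
 \dim X=\max\{p+1,\ 2p+1-N\},
\]
and exactly one of the following cases occurs.
\begin{enumerate}
\item[(a)] $p>N$. Then $X$ is a normal integral complete intersection of $M$
quadrics, and its singular locus has codimension at least $2(p-N)$. Its
homogeneous coordinate ring is factorial if and only if $p\ge N+2$.
\item[(b)] $p=N$ and $r\le3p+1$. Then $X$ is a reduced complete intersection
of $M$ quadrics with exactly two irreducible components: $T$, and a variety of
degree $2^M-(p+1)(r-p)$.
\item[(c)] $p<N$ and $r\le3p+1$. Then $X$ is reducible, $T$ is its only
component of dimension $p+1$, and $X$ is generically reduced along $T$. In
particular, $\deg X=(p+1)(r-p)$.
\item[(d)] $r\ge3p+2$. Then $X=T$ as schemes.
\end{enumerate}
Consequently, $X$ is irreducible if and only if it is integral, and this
happens if and only if $p>N$ or $r\ge3p+2$. The equality $X=T$, of sets or of
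schemes, holds if and only if $r\ge3p+2$.
\end{theorem}

The complete intersection property in (a) and (b), integrality in (a),
reducibility in (b), and the case $(p,r)=(1,5)$ of (d) are the content of
\cite[Theorem~1.1]{MassriHull}. Part (d) is a statement about schemes; we do
not claim that quadrics generate the homogeneous ideal of $T$ when $r\le4p$.
We can also estimate the smaller components in case (c).

\begin{theorem}\label{thm:residual}
Suppose that $p<N$ and $r\le3p+1$. Let $R$ be the closure of $X\setminus T$,
and let $\delta$ be the largest integer with $\binom\delta2\le p$. Then
\[
 \max\{2p+1-N,\ 3p+4-r\}\le\dim R\le3p+2-r+\delta .
\]
\end{theorem}

The two bounds differ by less than $\sqrt{2p}$. We expect the lower bound to
be the true value, but we have not proved this.

Our starting point is the method of \cite{MassriHull}: localize at the highest
weight point, eliminate the equations with a linear term, and bound an
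incidence variety attached to the remaining quadrics. We observe that this
bound needs only an interpolation property of the coefficients, and that it is
useful for $p<N$ as well. Three further arguments give the theorem. First, the
interpolation property survives the passage to the tangent cone of the tangent
cone. This controls the components of the cone that leave a certain linear
space. Second, the deformation of $X$ to its tangent cone is smooth at a point
of that linear space when $p\le N$, so only one component of dimension $p+1$
can be tangent to it. Third, for $r\ge3p+2$ a length count identifies the
local rings of $X$ and $T$.

As an application, Corollary~\ref{cor:orbits} lowers from $4p+1$ to $3p+2$ the
bound in the main theorem of \cite{MassriOrbits}, which concerns osculating
varieties of arbitrary closed orbits.

\section{Equations near the highest weight point}\label{sec:local}

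Write a binary form as $f=\sum_i\binom ri a_ix^{r-i}y^i$, and let
$e_0,\dots,e_r$ be the coordinate vectors. The cone over $T$ is the closure of
the set of vectors
\begin{equation}\label{eq:param}
 a_i=P(i)\,t^i,\qquad t\ne0,\quad \deg P\le p,
\end{equation}
because the osculating space of $c_r$ at $(t^i)_i$ is spanned by the vectors
$(i^kt^i)_i$ with $k\le p$. We give $a_i$ weight $i$.

A \emph{uniform space of weight $L$} in a given set of indexed variables is a
vector space $E$ with a linear form $\gamma_{ij}\in E^*$ for each monomial
$a_ia_j$ ($i\le j$) of weight $L$, such that any $k\le\dim E$ of these forms
are linearly independent. An element $q\in E$ defines the quadric
$\sum\gamma_{ij}(q)a_ia_j$, which we also call $q$. We allow a non-zero
element to define the zero quadric. Setting variables equal to zero preserves
uniformity. So does replacing $E\neq0$ by $\ker\gamma_{ij}$ and discarding
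$a_i$ or $a_j$; this lowers the dimension by one.

The next lemma replaces the description by Hahn polynomials in
\cite[\S\S2--3]{MassriHull}.

\begin{lemma}\label{lem:uniform}
The weight $L$ part $E_L$ of $I(T)_2$ is non-zero exactly when
$2p+2\le L\le2p+2d$. It is then uniform of dimension
$\lfloor(d+1-|L-r|)/2\rfloor$.
\end{lemma}

\begin{proof}
By \eqref{eq:param}, a quadric $\sum\gamma_{ij}a_ia_j$ of weight $L$ vanishes
on $T$ if and only if $\sum\gamma_{ij}P(i)P(j)=0$ whenever $\deg P\le p$. For
$i+j=L$, the product $P(i)P(j)$ is a polynomial of degree at most $p$ in
$(i-j)^2$, and $P(z)=(2z-L)^k$ gives $\pm(i-j)^{2k}$. The conditions are
therefore
\[
 \sum\gamma_{ij}(i-j)^{2k}=0,\qquad 0\le k\le p .
\]
This is a Vandermonde system with distinct nodes in
$\rho=\lfloor(r-|L-r|)/2\rfloor+1$ unknowns. Hence
$\dim E_L=\max\{0,\rho-p-1\}$, as stated. A non-zero solution has at least
$p+2$ non-zero entries, so fewer than $\dim E_L$ of its entries vanish. This
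is uniformity.
\end{proof}

Since $I(T)_2=\bigoplus E_L$, we obtain the following generators. For each of
the $d$ weights $2p+2\le L\le r$ we choose a \emph{pivot}
\[
 a_0a_L+h_L(a_1,\dots,a_r)\in E_L .
\]
As $\dim E_{2p+2}=1$, the coefficient of $a_{p+1}^2$ in $h_{2p+2}$ is
non-zero. The quadrics of $I(T)_2$ that do not involve $a_0$ form a complement
to the span of the pivots. This complement is $W=\bigoplus_{s=0}^{2d-4}W_s$,
where $W_s$ is uniform of weight $2p+4+s$ in $a_1,\dots,a_r$ and has dimension
\[
 \nu_s=\nu_s(d)=\Bigl\lfloor\tfrac12\min\{s,\,2d-4-s\}\Bigr\rfloor+1 .
\]
The sum of the $\nu_s$ is $N$.

Suppose that $p\ge1$. After setting $a_{2p+2}=\dots=a_r=0$, the quadrics of
$W$ involve only $a_3,\dots,a_{2p+1}$. Let $C\subset\Aff^{2p-1}$ be the scheme
that they define. Let $\cX\subset\Aff^1\times\Aff^r$ be the scheme with
equations
\begin{equation}\label{eq:family}
 u_L+\epsilon\,h_L(u)=0\quad(2p+2\le L\le r),\qquad q(u)=0\quad(q\in W).
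\end{equation}
The substitution $a_i=\epsilon u_i$ identifies the part $\epsilon\ne0$ of
$\cX$ with $\C^*\times(X\cap\{a_0=1\})$. The fiber over $\epsilon=0$ is
$\Aff^2\times C$, where $\Aff^2$ has coordinates $u_1,u_2$.

Let $G=SL_2$ and $o=[x^r]$. By Borel's fixed point theorem, every non-empty
closed $G$-stable subset of $\PP^r$ contains $o$. This applies to the
components of $X$ and of its singular locus. If $Y\subset X$ is closed,
irreducible and $G$-stable, let $\mathcal Y$ be the closure of
$\C^*\times(Y\cap\{a_0=1\})$ in $\cX$. Its fiber over $0$ is the tangent cone
$\TC(Y)$ of $Y$ at $o$ \cite[\S5.1 and B.6.6]{Fulton}. Thus
\begin{equation}\label{eq:TC}
 \TC(Y)\subset\Aff^2\times C,\qquad
 \TC(Y)\text{ has pure dimension }\dim Y .
\end{equation}

\begin{lemma}\label{lem:unique}
Suppose that the Zariski tangent space of $\cX$ at $(0,u)$ has dimension at
most $p+2$. Then at most one component $Y$ of $X$ of dimension $p+1$ satisfies
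$u\in\TC(Y)$, and $X$ is generically reduced along such a component.
\end{lemma}

\begin{proof}
For such a component, $\mathcal Y$ has dimension $p+2$ and contains $(0,u)$.
Hence $\cX$ is smooth at $(0,u)$ and coincides with $\mathcal Y$ near that
point. Restricting to $\epsilon\ne0$ gives both assertions.
\end{proof}

\section{The incidence estimate for uniform systems}\label{sec:incidence}

In this section $p\ge1$ and $d\ge2$ are arbitrary, $N=\binom d2$ and
$n=2p-1$. A \emph{system of type $(p,d)$} is a direct sum
$W=\bigoplus_{s=0}^{2d-4}W_s$, where $W_s$ is uniform of dimension $\nu_s(d)$
and weight $2p+s$ in variables $u_1,\dots,u_n$. The equations of $C$ form such
a system, with $u_i=a_{i+2}$. Let $H_q$ be the symmetric matrix of $q$, put
\[
 \mathcal I=\{([q],u)\in\PP W\times\Aff^n:H_qu=0\},
\]
and let $\Sigma\subset\Aff^n$ be the image of $\mathcal I$. The following
lemma and its proof are those of \cite[Lemma~4.1]{MassriHull}. We include the
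argument because we need it for all uniform systems, with no relation between
$p$ and $N$.

\begin{lemma}\label{lem:incidence}
We have $\dim\Sigma\le\dim\mathcal I\le N-1$.
\end{lemma}

\begin{proof}
Stratify $\PP W$ by the least $s$ for which the component $q_s\in W_s$ is
non-zero, and by the set of forms $\gamma_{ij}$ that vanish on $q_s$. If this
set has $b$ elements, then $b\le\nu_s-1$. The stratum is irreducible of
dimension $N-1-D_s-b$, where $D_s=\sum_{t<s}\nu_t$.

Take the rows $i=s+1,\dots,n$ of $H_q$ and pair row $i$ with column
$n+1+s-i$. The resulting matrix is triangular and has at most $2b$ zeros on
its diagonal. Hence $\dim\ker H_q\le s+2b$, a bound which is trivial if
$s\ge n$. The part of $\mathcal I$ over the stratum therefore has dimension at
most $N-1+s+b-D_s$.

If $b=0$, we conclude from $D_s\ge s$. If $b\ge1$, then $s\ge2$ and
$\nu_t\ge2$ for $2\le t\le s$, so $D_s\ge2s-2$. For $s\ge3$ we have
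$b\le\lfloor s/2\rfloor\le s-2$, and we conclude again.

There remains $s=2$, $b=1$. Here $d\ge4$, the stratum has dimension $N-4$, and
$\dim\ker H_q\le4$. It suffices to show that $\dim\ker H_q\le3$ on a dense
open subset of the stratum. This is clear if $n\le3$. Otherwise take $q_2$ in
the stratum and $q_3\in W_3$ with no zero coefficient. For $q=q_2+q_3$, the
submatrix on the indices $4,\dots,n$ has no zero on its antidiagonal and
vanishes below it. So this minor is not identically zero on the stratum.
\end{proof}

\begin{proposition}\label{prop:dimension}
The zero scheme $V(W)\subset\Aff^n$ of a system of type $(p,d)$ has dimension
at most $\max\{p-1,\,2p-1-N\}$. If $p>N$, it is integral of dimension
$2p-1-N$.
\end{proposition}

\begin{proof}
Let $Z$ be a component of dimension $e$, and let
$\kappa=\dim\{q\in W:H_qu=0\}$ for general $u\in Z$. The tangent space of
$V(W)$ at $u$ has dimension $n-N+\kappa$, so $e\le n-N+\kappa$. If $\kappa=0$,
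we are done. If $\kappa\ge1$, Lemma~\ref{lem:incidence} gives
$e+\kappa-1\le N-1$. Adding the two inequalities yields $2e\le n$, that is,
$e\le p-1$.

If $p>N$, it follows that $V(W)$ is a complete intersection of dimension
$n-N$. Its singular locus lies in $\Sigma$ and so has codimension at least
$2(p-N)\ge2$. By Serre's criterion $V(W)$ is normal. Being a cone, it is
connected, hence integral.
\end{proof}

\section{The components of the cone}\label{sec:cone}

Consider the linear spaces
\[
 \Lambda=\langle e_3,\dots,e_{p+1}\rangle,\qquad
 \Lambda_+=\Aff^2\times\Lambda=\langle e_1,\dots,e_{p+1}\rangle .
\]
All quadrics of $W$ have weight greater than $2p+2$, so $\Lambda\subset C$. We
study the rest of $C$ through a second tangent cone.

\begin{proposition}\label{prop:cone}
Assume that $d\le p\le N$, and let $Z$ be an irreducible component of $C$ not
contained in $\Lambda$. Then
\[
 \dim Z\le\max\{p-d+2,\ 2p-1-N\}.
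\]
If $p=N$, there is at most one such component, and $C$ is generically reduced
along it.
\end{proposition}

\begin{proof}
Let $j$ be the largest index such that $a_j$ is not identically zero on $Z$;
thus $p+2\le j\le2p+1$. The component $Z$ is stable under scalars and under
$a_i\mapsto t^ia_i$. Letting $t\to\infty$ shows that $e_j\in Z$. If $2j$ were
one of the weights $2p+4,\dots,2p+2d$, some quadric of $W$ would contain
$a_j^2$ and would not vanish at $e_j$. Therefore
\[
 k:=j-p-d-1\ge0 .
\]
In the equations of $C$ set $a_j=1$ and $a_i=0$ for $i>j$. Let $\cO$ be the
local ring at the origin of the resulting scheme, whose coordinates are
$a_3,\dots,a_{j-1}$. Then $\dim Z\le1+\dim\cO$.

For each weight $L\in[2p+4,2p+2d]$ we have $3\le L-j<j$. Some equation of
weight $L$ contains $a_{L-j}a_j$, and so has initial form $a_{L-j}$. Thus the
variables
\begin{equation}\label{eq:block}
 a_{2p+4-j},\ \dots,\ a_{2p+2d-j}
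\end{equation}
vanish in $\gr\cO$. There remain $2p+1-j$ variables below this block and
$2k+1$ above it. If $k=0$, then $\gr\cO$ is a quotient of a polynomial ring
$B$ in $p-d+1$ variables, and $\dim Z\le p-d+2$.

Suppose that $k\ge1$. Then $d<p\le N$, so $d\ge4$. For $L=2p+4+s$, the
elements of $W_s$ in which $a_{L-j}a_j$ does not occur remain homogeneous
quadrics. They form a uniform space of dimension $\nu_s(d)-1$. This number is
zero unless $2\le s\le2d-6$, and then it equals $\nu_{s'}(d-2)$ with
$s'=2d-6-s$. Set the variables \eqref{eq:block} equal to zero in these
quadrics. Their weights lie in $[2p+6,\,2p+2d-2]$, so both indices of a
surviving monomial lie in $[2p+2d+1-j,\,j-3]$. In the variables
\[
 u_t=a_{j-2-t},\qquad 1\le t\le2k-1,
\]
weight $L$ becomes weight $2j-4-L=2k+s'$. We have obtained a system $W'$ of
type $(k,d-2)$. Its dimension is $N'=\binom{d-2}2=N-2d+3$. The variables below
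the block, together with $a_{j-2}$ and $a_{j-1}$, do not occur in it. Hence
$\gr\cO$ is a quotient of the coordinate ring $B$ of
$\Aff^{2p+3-j}\times V(W')$. By Proposition~\ref{prop:dimension},
\begin{equation}\label{eq:second}
\begin{split}
 \dim Z&\le2p+4-j+\max\{k-1,\,2k-1-N'\}\\
 &=\max\{p-d+2,\ j-2-N\}.
\end{split}
\end{equation}
Since $j\le2p+1$, this proves the first assertion.

Now let $p=N$. By Proposition~\ref{prop:dimension} and Krull's theorem, $C$
has pure dimension $p-1$. If $d=3$, then $p=3$, $j=7=2p+1$ and $k=0$. If
$d\ge4$, then $p-1>p-d+2$, so $k\ge1$ and \eqref{eq:second} forces $j=2p+1$.
In this case $k=p-d=N'+d-3>N'$, and $V(W')$ is integral by
Proposition~\ref{prop:dimension}. In both cases $B$ is a domain of dimension
$p-2$, and $\cO$ is the local ring of the projective scheme $\PP C$ at
$[e_{2p+1}]$. As $\dim\cO=p-2$, the surjection $B\to\gr\cO$ is an isomorphism,
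so $\cO$ is a domain. Every component not contained in $\Lambda$ passes
through $e_{2p+1}$, and the second assertion follows.
\end{proof}

\section{The osculating component}\label{sec:osculating}

We first find a point of $\Lambda_+$ to which Lemma~\ref{lem:unique} applies.

\begin{lemma}\label{lem:smooth}
If $1\le p\le N$, there is a point $u\in\Lambda_+$ such that the Zariski
tangent space of $\cX$ at $(0,u)$ has dimension at most $p+2$.
\end{lemma}

\begin{proof}
For $0\le t\le(d-2)/2$ put
\[
 S_t=\{s:\nu_s>t\}=\{2t,\dots,2d-4-2t\}.
\]
In the same range define $i_0=0$ and $i_{t+1}=i_t+2d-5-4t$. The $i_t$ are
strictly increasing. The intervals $i_t+S_t$ are consecutive, and they
partition $\{0,\dots,N-1\}$ because $\sum|S_t|=\sum\nu_s=N$. Take
\[
 u=\sum_{t:\ i_t\le p-1}e_{p+1-i_t}.
\]

Let $(\dot\epsilon,\dot u)$ be a tangent vector at $(0,u)$. The first
equations in \eqref{eq:family} give $\dot u_L+\dot\epsilon\,h_L(u)=0$. For
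$L>2p+2$ we have $h_L(u)=0$, hence $\dot u_L=0$. Moreover $h_{2p+2}(u)\ne0$,
since $u_{p+1}=1$.

Write $b_k=\dot u_{p+3+k}$ for $0\le k\le p-1$. An element $q\in W_s$ imposes
the condition
\begin{equation}\label{eq:linear}
 \sum_{t:\ i_t+s\le p-1}\gamma_{p+1-i_t,\;p+3+i_t+s}(q)\,b_{i_t+s}=0 .
\end{equation}
Fix $k\le p-1$. As $p\le N$, we can write $k=i_t+s$ with $s\in S_t$. Since
$\nu_s\ge t+1$, uniformity provides $q\in W_s$ for which the coefficients in
\eqref{eq:linear} indexed by $0,\dots,t-1$ vanish and the one indexed by $t$
equals $1$. Thus $b_k$ is a linear combination of the $b_{k'}$ with $k'>k$. By
descending induction all $b_k$ vanish. In particular $\dot u_{2p+2}=0$, whence
$\dot\epsilon=0$. Only $\dot u_1,\dots,\dot u_{p+2}$ can be non-zero.
\end{proof}

Next we decide when $T$ is the whole hull. Observe that $r\ge3p+2$ is
equivalent to $d\ge p+1$.

\begin{proposition}\label{prop:threshold}
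If $r\ge3p+2$, then $X=T$ as schemes. If $r\le3p+1$, then $X$ has points
outside $T$.
\end{proposition}

\begin{proof}
Let $d\le p$ and consider $f_0=x^r+x^dy^{2p+1}$. Its non-zero coordinates are
$a_0$ and $a_{2p+1}$. None of the sums $0$, $2p+1$, $4p+2$ lies in
$[2p+2,2p+2d]$, so $[f_0]\in X$ by Lemma~\ref{lem:uniform}. The roots of $f_0$
have multiplicity at most $d<r-p$, so $[f_0]\notin T$.

Now let $d\ge p+1$. Let $A$ and $A_T$ be the coordinate rings of $X$ and $T$
in the chart $a_0=1$. They are positively graded by weight. Put
$\bar A=A/(a_1,\dots,a_{p+1})$, and let $\mathfrak n\subset\bar A$ be the
ideal of elements of positive weight. The pivots show that
$a_L\in\mathfrak n^2$ for $L\ge2p+2$. Hence $\mathfrak n$ is generated by
$a_{p+2},\dots,a_{2p+1}$.

The quadratic monomials in these $p$ generators have weights $2p+4+s$ with
$0\le s\le2p-2$. The number of those of weight $2p+4+s$ is
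\[
 \Bigl\lfloor\tfrac12\min\{s,\,2p-2-s\}\Bigr\rfloor+1\le\nu_s(d).
\]
By uniformity, each of them occurs in an element of $W_s$ that contains none
of the others. Any further monomial of that element either vanishes in
$\bar A$ or has a factor $a_L$ with $L\ge2p+2$, and so lies in
$\mathfrak n^3$. Thus $\mathfrak n^2=\mathfrak n^3$. By the graded Nakayama
lemma, $\mathfrak n^2=0$ and $\dim_\C\bar A\le p+1$. Writing
$S=\C[a_1,\dots,a_{p+1}]$, the same lemma gives surjections of $S$-modules
\begin{equation}\label{eq:surj}
 S^{p+1}\longrightarrow A\longrightarrow A_T .
\end{equation}

The domain $A_T$ has dimension $p+1$, so it is a finite extension of $S$.
Since $S$ is normal, the rank of $A_T$ is at least the number of points in any
fiber of the corresponding map. By \eqref{eq:param}, the points
\[
 a_i=(-1)^p\binom{i-1}{p}t^i,\qquad t^{p+1}=(-1)^p,
\]
lie on $T$. They have $a_0=a_{p+1}=1$, $a_1=\dots=a_p=0$ and $a_{p+2}=(p+1)t$,
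so they are $p+1$ distinct points of one fiber. Hence $A_T$ has rank $p+1$.
The kernel of the composite \eqref{eq:surj} is then a torsion submodule of
$S^{p+1}$, so it is zero, and $A=A_T$.

The support of the ideal sheaf of $T$ in $X$ is closed and $G$-stable. We have
shown that it does not contain $o$, so it is empty.
\end{proof}

\section{From the cone to the hull}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r\ge3p+2$, then $N\ge\binom{p+1}2\ge p$. So the four cases are disjoint
and exhaustive, and in case (d) everything follows from
Proposition~\ref{prop:threshold}. From now on $2\le d\le p$, and $X\ne T$ as
sets by the same proposition.

By \eqref{eq:TC} and Proposition~\ref{prop:dimension},
$\dim X\le\max\{p+1,2p+1-N\}$. Equality holds because $T\subset X$ and because
$M$ equations cut out components of dimension at least $r-M=2p+1-N$. In
particular, $X$ is a complete intersection of degree $2^M$ if $p\ge N$, and
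$T$ is a component of $X$ if $p\le N$.

\emph{Case} (a). Consider the Jacobian matrix of \eqref{eq:family} with
respect to $u$. For $\epsilon\ne0$, its rank drops below $M$ at the points
that correspond to singular points of $X$. On the fiber $\epsilon=0$, it drops
only along $\Aff^2\times\Sigma$. So every component $Y$ of the singular locus
has $\TC(Y)\subset\Aff^2\times\Sigma$, and $\dim Y\le N+1$ by
Lemma~\ref{lem:incidence}. The codimension of the singular locus is therefore
at least $2(p-N)\ge2$, and $X$ is normal by Serre's criterion. All components
contain $o$, so $X$ is integral.

If $p\ge N+2$, the affine cone over $X$ is regular in codimension $3$. By
Grothendieck's theorem, a complete intersection local ring with this property
is factorial \cite[XI, Corollaire~3.14]{SGA2}. Apply this at the vertex. A
positively graded normal domain whose local ring at the vertex is factorial is
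itself factorial \cite[\S10]{Fossum}.

If $p=N+1$, then $T$ is a prime divisor of $X$. Were the coordinate ring
factorial, $T$ would be cut out in $X$ by one form, and $2^M$ would divide
$\deg T=(N+2)(M+2)$. For $d=2$ this degree is $15$. For $d\ge3$ we have
$M\ge6$ and $\deg T\le(M-1)(M+2)<2^M$. So the ring is not factorial.

\emph{Case} (b). Here $X$ has pure dimension $p+1$ and $C$ has pure dimension
$p-1$. By Proposition~\ref{prop:cone}, the components of $C$ are $\Lambda$ and
at most one other, $Z$, along which $C$ is generically reduced. By
\eqref{eq:TC}, the tangent cone of each component of $X$ contains $\Lambda_+$
or $\Aff^2\times Z$.

Lemma~\ref{lem:unique} applies at a point of $\Lambda_+$, by
Lemma~\ref{lem:smooth}. It also applies at a general point of
$\Aff^2\times Z$, because there the fiber $\epsilon=0$ is smooth of dimension
$p+1$. Hence $X$ has at most two components and is generically reduced. It has
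exactly two, since $T$ is a component and $X\ne T$. A generically reduced
complete intersection is reduced, and the degree of the second component is
$2^M-\deg T$.

\emph{Case} (c). The inequalities $d\le p<N$ force $d\ge4$. By
Proposition~\ref{prop:cone}, the components of $C$ not contained in $\Lambda$
have dimension at most $p-2$. So every component $Y$ of $X$ of dimension $p+1$
has $\TC(Y)=\Lambda_+$ as a set. By Lemmas~\ref{lem:unique}
and~\ref{lem:smooth}, $T$ is the only such component and $X$ is generically
reduced along it. Thus $\deg X=\deg T$. Finally, $X$ is reducible because
$X\ne T$.
\end{proof}

\section{The residual components}\label{sec:residual}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
We have $4\le d\le p$ and $3\le\delta<d$.

\emph{The lower bound.} The set $R$ is a non-empty union of components of $X$,
so $\dim R\ge2p+1-N$. Consider the linear space
\[
 \Pi=\PP\langle e_0,\ e_{p+d+1},\dots,e_{2p+1}\rangle ,
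\]
of dimension $p-d+1$. No sum of two of these indices lies in $[2p+2,2p+2d]$,
so $\Pi\subset X$. It contains the point $[f_0]\notin T$ from the proof of
Proposition~\ref{prop:threshold}.

Let $G_0\subset G$ be the diagonal torus, so that $G/G_0$ parametrizes ordered
pairs of distinct points of $\PP^1$. Every form in $\Pi$ is divisible by $x$.
Its Hessian is divisible by $y$, because $a_1=a_2=0$. Hence the fiber of
$G\times^{G_0}\Pi\to X$ over $[f_0]$ injects into the set of pairs formed by a
root of $f_0$ and a root of its Hessian. This set is finite, as $f_0$ is not a
power of a linear form. So $G\cdot\Pi$ is irreducible of dimension
$p-d+3=3p+4-r$, and its closure lies in $R$.

\emph{The upper bound.} Fix $p$. We prove by induction on $d>\delta$ that
every closed irreducible $G$-stable subset $Y\subset X_{p,r}$ not contained in
$T$ satisfies
\begin{equation}\label{eq:induction}
 \dim Y\le p+1-(d-\delta)=3p+2-r+\delta .
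\end{equation}
The existence of $Y$ puts us in case (c) of Theorem~\ref{thm:main}, which
gives \eqref{eq:induction} for $d=\delta+1$. Let $d\ge\delta+2$.

Suppose first that $\TC(Y)\not\subset\Lambda_+$. By \eqref{eq:TC} and
Proposition~\ref{prop:cone},
\[
 \dim Y\le\max\{p-d+4,\ p+1-(N-p)\}.
\]
This implies \eqref{eq:induction}, since $\delta\ge3$ and $N-p\ge d-\delta$.

Suppose now that $\TC(Y)\subset\Lambda_+$. Let $\PP^1$ parametrize the
directional derivatives $\partial$. Let $\Gamma$ be the closure of the graph
of the rational map
\[
 Y\times\PP^1\dashrightarrow\PP^{r-1},\qquad
 ([f],[\partial])\longmapsto[\partial f],
\]
and let $Y'$ be the image of $\Gamma$ in $\PP^{r-1}$. It is closed,
irreducible and $G$-stable. Each $\partial$ maps the cone over $T$ linearly
into the cone over $T'=T^pc_{r-1}$. So quadrics through $T'$ pull back to
quadrics through $T$, and $Y'\subset X_{p,r-1}$.

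Moreover $Y'\not\subset T'$. Indeed, suppose that every $\partial f$ has a
root of multiplicity at least $r-1-p\ge2$. By Bertini's theorem, one base
point of this pencil has that multiplicity for all its members. Euler's
formula then gives $[f]\in T$.

We claim that $\dim Y'=\dim Y+1$. The map is undefined only at the pairs
$([\ell^r],[\partial])$ with $\partial\ell=0$. By equivariance,
$\Gamma\to\PP^1$ is a fiber bundle. Over $\partial_y$ the map is
$(a_0:\dots:a_r)\mapsto(a_1:\dots:a_r)$, so the fiber is the blow-up of $Y$ at
$o$. Its exceptional divisor maps into $\PP\Lambda_+$, which is the space of
forms of degree $r-1$ divisible by $x^{r-1-p}$. Thus all points of $\Gamma$
over the indeterminacy locus map into $T'$.

Let $[g]\in Y'\setminus T'$. The fiber of $\Gamma$ over $[g]$ is therefore a
closed subset of $Y\times\PP^1$ on which $\partial f$ is a non-zero multiple
of $g$. Choose a linear form $\lambda$ with $\lambda(g)\ne0$. Then
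$\lambda(\partial f)$ is a section of the ample bundle $\cO(1,1)$ with no zero
on this fiber, so the fiber is finite. This proves the claim. The induction
hypothesis for $Y'$ now gives \eqref{eq:induction}.
\end{proof}

The last result concerns other groups. Let $V_\lambda$ be an irreducible
representation of a connected semisimple group, of highest weight $\lambda$.
Let $T^p_{k\lambda}\subset\PP V_{k\lambda}$ be the union of the $p$-th
osculating spaces of the closed orbit.

\begin{corollary}\label{cor:orbits}
If $p\ge1$ and $k\ge3p+2$, then $T^p_{k\lambda}$ is the common zero set of the
quadrics that contain it.
\end{corollary}

\begin{proof}
For $k>4p$ this is the main theorem of \cite{MassriOrbits}, proved in \S3 of
that paper by reduction to binary forms. The reduction uses the hypothesis on
$k$ only through the inequalities $k>2p$ and $k\ge p+2$ and through the
equality of sets $X_{p,k}=T^pc_k$. For $k\ge3p+2$ the inequalities are clear,
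and the equality is Theorem~\ref{thm:main}(d).
\end{proof}

For $p\ge2$, Proposition~\ref{prop:threshold} shows that the bound $3p+2$
cannot be lowered, already for $SL_2$.

\end{document}
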